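\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\Pi}
\newcommand{\dem}{\mathrm{D}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short Proofs for Traffic-Redundancy Aware Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barman and Chawla introduced two optimization problems for networks that pay
for each distinct packet once, however many clients ask for it. In both, the
packet sets requested by the clients form a laminar family. We give short,
self-contained proofs of their two approximation guarantees, each with a
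better constant.

For the facility location problem, RAFL, they obtained a ratio of $27$ by LP
rounding. We obtain a ratio of $3$ by running the Jain--Vazirani algorithm on
pairs consisting of a facility and a demand set, and selecting heavier sets
first.

For the network design problem, RAND, they obtained a ratio of
$4\alpha\log P$, where $P$ counts the distinct packets and $\alpha$ is the
approximation ratio for Steiner tree. We obtain $2\alpha(1+\log P)$ from a
single lemma, which amounts to the fact that a distribution on $P$ points has
entropy at most $\log P$.
\end{abstract}

\section{Introduction}

When routers can copy data, a packet requested by many clients has to cross a
link only once. Barman and Chawla~\cite{BC12} asked how routes should be chosen
to profit from this. In their traffic-redundancy aware network design problem
(RAND), each client requests a set of packets and must receive all of them from
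the server along one path. A link is charged according to the total size of the
distinct packets that cross it. In the companion facility location problem
(RAFL), each client fetches its packets from one facility over a path of its
own, and a facility is charged according to the distinct packets that it has to
supply.

Both problems are studied for laminar requests: any two requested sets are
nested or disjoint. Layered video is the guiding example. Two viewers of the
same film at different qualities request nested sets, while viewers of
different films request disjoint ones.

Barman and Chawla prove one main result for each problem. RAFL has a
$27$-approximation \cite[Theorem~6]{BC12}. RAND has a
$(4\alpha\log P)$-approximation, and the ratio is $2\alpha\log P$ when nested
requests always differ in size by a factor of at least two
\cite[Corollary~11 and Theorem~10]{BC12}. Here $P$ is the number of distinct
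packets and $\alpha$ is the ratio of a Steiner tree subroutine. The purpose of
this paper is to give simpler proofs of all of these guarantees.

\paragraph{Our results and techniques.}

For RAFL we give a combinatorial $3$-approximation. The obstacle identified
in~\cite{BC12} is that a rerouted client needs a facility that is both close to
it and stocked with its packets, and each requirement asks for its own
processing order. The rounding algorithm of~\cite{BC12} reconciles the two
through filtering, a division into paying and free clients, partial covers,
cost levels, and a geometric charging scheme. The obstacle disappears in the
primal-dual algorithm of Jain and Vazirani~\cite{JV01}. There the bound on the
rerouting distance comes from the dual ascent alone, and holds whatever order
is used afterwards to select facilities. We are therefore free to select in
decreasing order of demand size, and laminarity then guarantees that a rerouted
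client finds its packets.

For RAND we give a deterministic $2\alpha(1+\log P)$-approximation. As
in~\cite{BC12}, clients with similar requests share a Steiner tree; what
changes is the analysis. The original proof transforms the instance and
compares the two optima, bounds the cost of a collection of disjoint chains,
and recursively splits the tree of demand sets into logarithmically many such
collections. We charge the Steiner trees to individual packets instead. A
packet that makes up a fraction $q$ of the weight of a set $S$ is charged by at
most $1+\log(1/q)$ subsets of $S$, and the weighted average of this quantity is
at most $1+\log P$. No modified instance, demand tree, or decomposition is
needed.

The only outside result that we use is an approximation algorithm for Steiner
tree, which is part of the original statement.

\paragraph{Related work.}

The dual ascent of Section~\ref{sec:rafl} and its three-step distance bound are
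due to Jain and Vazirani~\cite{JV01}. The closest earlier adaptation that we
know of is Mahdian's primal-dual $3$-approximation for priority facility
location~\cite{Mah04}. That problem has totally ordered service levels, which
correspond to demand sets forming a single chain, and higher levels take
precedence when facilities are opened. Our contribution is the observation that
this approach settles RAFL for every laminar family. We are not aware of a
previous proof of a constant ratio for RAFL other than that of~\cite{BC12}.

Constant ratios are also known for service installation costs~\cite{SSL04} and
hierarchical costs~\cite{ST06}; as explained in~\cite{BC12}, these models do
not contain RAFL. For general monotone submodular opening costs and $n$
clients, Abbasi et al.~\cite{AAB+24} achieve a ratio of $O(\log\log n)$, and
Elmachtoub et al.~\cite{ENN26} show that this is optimal in the value-oracle
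model.

For RAND, Barman, Chawla and Umboh~\cite{BCU13} later presented a
$2$-approximation that also allows several sources. That ratio is stronger than
the one in~\cite{BC12} and the one proved here. Their argument is longer than
ours: it uses a cut relaxation, a Goemans--Williamson ascent for each demand
set, a reverse-delete stage, and an average-degree analysis. Their deletion
stage, like our selection phase for RAFL, treats larger demand sets first.

Grouping clients whose demands agree up to a factor of two, with one Steiner
tree per group, goes back at least to the work of Charikar, Naor and
Schieber~\cite{CNS04} on quality-of-service multicast. The view of a solution
as one Steiner network per packet appears in the introduction of~\cite{BC12},
though not in its analysis. The entropy bound and integration over level sets
are standard tools.

\section{Problem definition and preliminaries}

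Both problems have a set $\U$ of $P$ packets with positive weights $w_p$, and a
set $T$ of terminals. Terminal $t$ has a nonempty demand $\dem(t)\subseteq\U$.
(Weightless packets and empty demands cost nothing and can be dropped.) We
write $w(S)=\sum_{p\in S}w_p$ for $S\subseteq\U$, and
$\dem(W)=\bigcup_{t\in W}\dem(t)$ for $W\subseteq T$. The family
$\D=\{\dem(t):t\in T\}$ is laminar. Since weights are positive, all $X,Y\in\D$
satisfy
\begin{equation}\label{eq:laminar}
X\cap Y\ne\emptyset\ \text{ and }\ w(X)\le w(Y)
\quad\Longrightarrow\quad X\subseteq Y.
\end{equation}
The terminals lie in a connected undirected graph with edge lengths $c_e\ge0$.
We write $c(u,v)$ for the shortest-path distance and $c(H)$ for the total
length of a subgraph $H$.

In RAND the graph has a source $s$, and a solution consists of one path from
each terminal to $s$. If $W_e$ is the set of terminals whose paths use the edge
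$e$, the solution costs $\sum_e c_e\,w(\dem(W_e))$.

In RAFL the graph has a set $\F$ of facilities with rates $\lambda_f\ge0$, and
a solution is an assignment $A:T\to\F$. With $d_t=w(\dem(t))$, its cost is
\[
\cost(A)=\sum_{f\in\F}\lambda_f\,w\bigl(\dem(A^{-1}(f))\bigr)
+\sum_{t\in T}d_t\,c(t,A(t)).
\]
The first sum is the opening cost and the second is the routing cost.

In either problem $\OPT$ denotes the minimum cost. Logarithms are to base $2$.
Deleting unrequested packets, and merging packets requested by the same
terminals, changes neither the costs nor our algorithms. We may thus take $P$
to be the number of effectively distinct packets, as in~\cite{BC12}. A packet
is then determined by the smallest demand set containing it, so $P\le|\D|$.

\section{A $3$-approximation for RAFL}\label{sec:rafl}

The idea is to treat the decision to produce a given demand set at a given
facility as a facility in its own right. An \emph{option} is a pair
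$(f,X)\in\F\times\D$. Its \emph{price} is $\lambda_f w(X)$, and it \emph{suits}
a terminal $t$ if $\dem(t)\subseteq X$.

Each terminal $t$ has a radius $r_t\ge0$, and has \emph{reached} $f$ if
$c(t,f)\le r_t$. It \emph{bids} $d_t\max\{r_t-c(t,f),0\}$ on each option
$(f,X)$ that suits it, and zero on all other options. The \emph{bidders} of an
option are the terminals whose bids on it are positive. An option is
\emph{tight} if its bids add up to its price.

\begin{algorithm}[ht]
\caption{Primal-dual algorithm for RAFL}
\label{alg:rafl}
\textbf{Phase 1: Growing the radii}
\begin{algorithmic}[1]
\STATE Start all radii at $0$ and increase them simultaneously at unit speed.
\STATE As soon as some tight option $(f,X)$ suits $t$ and $t$ has reached $f$,
stop $r_t$ permanently. Record one such option as the \emph{witness} of $t$.
\end{algorithmic}
\textbf{Phase 2: Selecting options}
\begin{algorithmic}[1]
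\FOR{each option $(f,X)$ that is a witness, in nonincreasing order of $w(X)$}
\STATE Select it unless it shares a bidder with an option already selected.
\ENDFOR
\STATE For each $t$, let $A(t)$ be the nearest facility that has a selected
option suiting $t$.
\end{algorithmic}
\end{algorithm}

Phase~1 of Algorithm~\ref{alg:rafl} ends, because at radius $c(t,f)+\lambda_f$
the bid of $t$ alone pays for $(f,\dem(t))$. It takes polynomial time: bids
change linearly between events at which a terminal reaches a facility or an
option becomes tight, and there are at most $|\F|(|T|+|\D|)$ such events.

When an option $(f,X)$ becomes tight, all the terminals that it suits and that
have reached $f$ stop, if they have not done so already. A terminal that it
suits and that reaches $f$ later stops on arrival, with a bid of zero. So the
bids on a tight option never change, and the final radii have two properties.
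\begin{enumerate}
\item[(a)] The bids on any option add up to at most its price, with equality
for every witness.
\item[(b)] If $j$ is a bidder of the witness of $t$, then $r_j\le r_t$. Indeed,
$j$ stopped no later than the moment at which this option became tight, and $t$
stopped no earlier.
\end{enumerate}

We first show that the radii give a lower bound on the optimum.

\begin{lemma}\label{lem:lower}
$\sum_{t\in T}d_tr_t\le\OPT$.
\end{lemma}
\begin{proof}
Fix $f\in\F$ and $W\subseteq T$, and let $X_1,\dots,X_k$ be the maximal sets
among the demands of terminals in $W$. By laminarity they partition $\dem(W)$.
Every $t\in W$ is suited by one of the options $(f,X_i)$ and bids at least
$d_t(r_t-c(t,f))$ on it. Hence, by (a),
\begin{equation}\label{eq:star}
\sum_{t\in W}d_t\bigl(r_t-c(t,f)\bigr)
\le\sum_{i=1}^k\lambda_f w(X_i)=\lambda_f\,w(\dem(W)).
\end{equation}
Take $W$ to be the set of terminals that an optimal solution assigns to $f$,
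and sum over $f$.
\end{proof}

Next we show that the same radii pay for the algorithm's assignment.

\begin{lemma}\label{lem:upper}
Every terminal is suited by a selected option, and
$\cost(A)\le3\sum_{t\in T}d_tr_t$.
\end{lemma}
\begin{proof}
Let $(f,X)$ be the witness of $t$. If it is selected, then
$c(t,A(t))\le r_t$. Otherwise it shares a bidder $j$ with a selected option
$(f',X')$ such that $w(X')\ge w(X)$. Both $X$ and $X'$ contain $\dem(j)$, so
\eqref{eq:laminar} gives $X'\supseteq X\supseteq\dem(t)$. Thus $(f',X')$ suits
$t$, and by (b),
\[
c(t,A(t))\le c(t,f')\le c(t,f)+c(f,j)+c(j,f')\le r_t+2r_j\le3r_t.
\]

Now let $b_t$ be the total bid of $t$ on selected options. Every packet that a
facility must produce belongs to one of its selected options. The opening cost
is therefore at most the total price of the selected options, which is
$\sum_t b_t$ by (a). It remains to check that
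$b_t+d_t\,c(t,A(t))\le3d_tr_t$ for each $t$. If $b_t=0$, this is the distance
bound above. If $b_t>0$, then $t$ is a bidder of exactly one selected option
$(g,Z)$. This option suits $t$, so
$b_t+d_t\,c(t,A(t))\le b_t+d_t\,c(t,g)=d_tr_t$.
\end{proof}

The two lemmas prove the result of this section.

\begin{theorem}\label{thm:rafl}
Algorithm~\ref{alg:rafl} is a polynomial-time $3$-approximation for RAFL.
\end{theorem}

The ratio of~\cite{BC12} holds against a linear relaxation, and so does ours.
That relaxation minimizes
$\sum_{f,p}\lambda_fw_py_{f,p}+\sum_{t,f}d_tc(t,f)x_{t,f}$ over $x,y\ge0$
subject to $\sum_fx_{t,f}\ge1$ and to $y_{f,p}\ge x_{t,f}$ for $p\in\dem(t)$.
Apply \eqref{eq:star} to $W=\{t:x_{t,f}>\theta\}$, for which
$\dem(W)\subseteq\{p:y_{f,p}>\theta\}$. Integrating over $\theta\ge0$ and
summing over $f$ shows that $\sum_td_tr_t$ is at most the value of $(x,y)$.

\section{An $O(\log P)$ approximation for RAND}\label{sec:rand}

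Fix a polynomial-time algorithm that connects any given set of nodes by a tree
of length at most $\alpha$ times the minimum. The minimum spanning tree
heuristic has $\alpha=2$, and the algorithm of Robins and
Zelikovsky~\cite{RZ00} has $\alpha=1.55$.

We route the terminals in batches. The terminals of a batch share a \emph{core}
of packets that accounts for more than half of their combined demand. An
optimal solution must deliver each core packet to the entire batch, so each
core packet supplies an upper bound on the length of the batch's Steiner tree.

\begin{algorithm}[ht]
\caption{Batching algorithm for RAND}
\label{alg:rand}
\begin{algorithmic}[1]
\WHILE{some terminal is unrouted}
\STATE Let $Y$ be a lightest demand set of an unrouted terminal, and call $Y$ a
\emph{core}.
\STATE Let $B_Y$ be the set of unrouted terminals $t$ with $Y\subseteq\dem(t)$
and $w(\dem(t))<2w(Y)$.
\STATE Route $B_Y$ along an $\alpha$-approximate Steiner tree $H_Y$ for
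$B_Y\cup\{s\}$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Every iteration of Algorithm~\ref{alg:rand} routes at least one terminal. Let
$\Y$ be the set of cores. The demands in a batch $B_Y$ all contain $Y$, so by
laminarity they are nested, and
\begin{equation}\label{eq:load}
w(\dem(B_Y))<2w(Y).
\end{equation}
The one lemma that we need limits how much the cores can overlap.

\begin{lemma}\label{lem:entropy}
For every $S\subseteq\U$, the cores contained in $S$ have total weight at most
$(1+\log P)\,w(S)$.
\end{lemma}
\begin{proof}
Suppose that two cores $Y$ and $Z$ intersect and that $Y$ was chosen first.
Some terminal with demand $Z$ was unrouted at that time and was left out of
$B_Y$. The choice of $Y$ gives $w(Y)\le w(Z)$, so $Y\subseteq Z$ by
\eqref{eq:laminar}. The terminal can therefore only have been left out because
$w(Z)\ge2w(Y)$.

Assume that $S\neq\emptyset$ and fix $p\in S$. The cores $Y$ with
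$p\in Y\subseteq S$ have weights between $w_p$ and $w(S)$, and any two of these
weights differ by a factor of at least $2$. So there are at most
$1+\log(w(S)/w_p)$ such cores. By concavity of the logarithm,
\[
\frac1{w(S)}\sum_{Y\in\Y:\,Y\subseteq S}w(Y)
\le\sum_{p\in S}\frac{w_p}{w(S)}\Bigl(1+\log\frac{w(S)}{w_p}\Bigr)
\le1+\log|S|\le1+\log P.\qedhere
\]
\end{proof}

Call an instance \emph{separated} if $w(Z)\ge2w(Y)$ whenever $Y\subsetneq Z$
are demand sets. We can now bound the cost of the algorithm.

\begin{theorem}\label{thm:rand}
Algorithm~\ref{alg:rand} is a polynomial-time
$2\alpha(1+\log P)$-approximation for RAND. On separated instances its ratio is
at most $\alpha(1+\log P)$.
\end{theorem}
\begin{proof}
Fix an optimal solution and let $\ell_p$ be the total length of the edges on
which it carries packet $p$, so that $\OPT=\sum_pw_p\ell_p$. If $p$ belongs to
a core $Y$, then every terminal of $B_Y$ requests $p$, and these edges connect
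$B_Y$ to $s$. Hence $c(H_Y)\le\alpha\min_{p\in Y}\ell_p$. Paying for each batch
separately can only overestimate the cost, so by \eqref{eq:load} our solution
costs at most
\begin{equation}\label{eq:cost}
\sum_{Y\in\Y}w(\dem(B_Y))\,c(H_Y)
\le2\alpha\sum_{Y\in\Y}w(Y)\min_{p\in Y}\ell_p.
\end{equation}
Let $S_\theta=\{p:\ell_p>\theta\}$. Then $\min_{p\in Y}\ell_p>\theta$ exactly
when $Y\subseteq S_\theta$, and Lemma~\ref{lem:entropy} gives
\[
\sum_{Y\in\Y}w(Y)\min_{p\in Y}\ell_p
=\int_0^\infty\sum_{Y\in\Y:\,Y\subseteq S_\theta}w(Y)\,d\theta
\le(1+\log P)\int_0^\infty w(S_\theta)\,d\theta
=(1+\log P)\,\OPT.
\]
On a separated instance every terminal of $B_Y$ has demand exactly $Y$, so the
factor $2$ in \eqref{eq:cost} is not needed.
\end{proof}

Since $1+\log P\le2\log P$ for $P\ge2$, we recover the bounds of~\cite{BC12}
together with their constants. (An instance with $P=1$ is a Steiner tree
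instance, and the ratio is then $\alpha$.)

\begin{corollary}
For $P\ge2$, Algorithm~\ref{alg:rand} has ratio at most $4\alpha\log P$ on all
instances of RAND, and at most $2\alpha\log P$ on separated instances.
\end{corollary}

The preprocessed instances of \cite[Theorem~10]{BC12} are separated. On them
Algorithm~\ref{alg:rand} builds one Steiner tree per demand set, and so
coincides with the algorithm analyzed in that theorem.

We close by observing that our bound for separated instances is tight when
$\alpha=1$. Take $P=2^h$ packets of unit weight, and one terminal for each
dyadic interval of packets. Join each terminal to $s$ by an edge of length $1$,
and to every other terminal by an edge of length $\varepsilon>0$. The algorithm
sends each terminal along its own edge to $s$ and pays $(1+h)P$. Routing
everyone through the terminal that requests all packets costs
$(1+h\varepsilon)P$, so the ratio tends to $1+\log P$ as $\varepsilon\to0$.

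\end{document}
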